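\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\um}{\mathfrak m}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ \textit{#1}}

\title[Almost global synchronization in the singular Kuramoto model]{Uniqueness and almost global synchronization in the Kuramoto model with singular couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kuramoto model with kernel $\sin\theta/|\theta|^{2\alpha}$ introduced by Park, Poyato and Soler. First, for every $\alpha>\frac12$ we prove that Filippov solutions are unique, that collisions are irreversible, and that the whole family of regularized solutions converges. Second, we remove all confinement assumptions from the synchronization theory. For every $\alpha>0$, almost every solution synchronizes once the coupling strength exceeds $C_\alpha$ times the diameter of the natural frequencies. The constant does not depend on the number of oscillators, and it vanishes for $\alpha>\frac12$. For $\alpha\geq\frac12$, and for identical oscillators, all phases coincide after a finite time. Finally, we show that the mere existence of a stable phase-locked state does not imply almost global synchronization when $\alpha<\frac12$ is close to $\frac12$.
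\end{abstract}
\maketitle

\section{Introduction}

Coupled oscillators with different natural frequencies can adopt a common rhythm if they interact strongly enough. In Kuramoto's description of this effect \cite{Ku}, all pairs interact with the same weight. In a neural network, however, Hebbian learning reinforces the links between cells that fire together. Starting from a fast learning rule of this type, Park, Poyato and Soler \cite{PPS} derived the system
\begin{equation}\label{KM}
\dot\theta_i=\Omega_i+\frac KN\sum_{j=1}^Nh(\theta_j-\theta_i),\qquad h(\theta)=\frac{\sin\theta}{|\theta|_o^{2\alpha}},\qquad i=1,\dots,N,
\end{equation}
where $K>0$ and $|\theta|_o=\dist(\theta,2\pi\Z)$. It is the limit as $\varepsilon\to0$ of the regular systems with kernels
\begin{equation}\label{reg}
h_\varepsilon(\theta)=\frac{\sin\theta}{(\varepsilon^2+|\theta|_o^2)^\alpha}.
\end{equation}
The kernel $h$ is continuous in the \emph{subcritical} regime $\alpha<\frac12$, has a jump in the \emph{critical} regime $\alpha=\frac12$, and is unbounded in the \emph{supercritical} regime $\alpha>\frac12$.

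For $\alpha\le\frac12$, existence and forward uniqueness are proved in \cite{PPS}. For $\frac12<\alpha<1$, that paper constructs Filippov solutions in two ways: by gluing oscillators at collisions, and as subsequential limits of \eqref{reg}. Uniqueness for $N>2$ and the agreement of the two constructions are left open \cite[Remarks 3.6 and 5.3]{PPS}. (We use the numbering of the arXiv version.) The synchronization theorems of \cite{PPS} for general $N$ require initial phases in a half circle or a shorter arc, and for $\alpha\ge\frac12$ they also require identical oscillators. Later work extends the theory to kinetic and continuum models \cite{Po,CHWZ}, where synchronization is again obtained for restricted initial data.

For smooth kernels more is known about generic data. For identical oscillators, Polyanskiy, Rigollet and Yao \cite{PRY} give a criterion for almost global synchronization in terms of $h'(0)$ and $h'''$, which does not apply to \eqref{KM}. For non-identical oscillators, let $D(\Omega)=\max_{i,j}|\Omega_i-\Omega_j|$. Ha and Ryoo \cite{HR} prove generic phase-locking in the classical model $\alpha=0$ when $K>1.6\,N D(\Omega)$, and they record the conjecture that $1.6\,N$ can be replaced by a universal constant. A threshold independent of $N$ was recently obtained by Ryoo \cite{R} for the Winfree model.

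This paper has three main results. The first one (Theorem \ref{T-wp}) completes the supercritical theory, for all $\alpha>\frac12$, including $\alpha\geq1$. The Filippov solution is unique, it coincides with both constructions of \cite{PPS}, and it becomes phase-locked in finite time for every initial datum.

The second one (Theorem \ref{T-main}) covers all three regimes. There is a constant $C_\alpha$, independent of $N$ and $\Omega$, such that \emph{almost every} solution synchronizes whenever
\begin{equation}\label{threshold}
K>C_\alpha D(\Omega).
\end{equation}
For $\alpha<\frac12$, almost all solutions converge to one and the same phase-locked state. For $\alpha\ge\frac12$, or for identical oscillators, they reach complete phase synchronization in finite time. This gives, at each fixed $K$, the analogue for \eqref{KM} of the conjecture in \cite{HR}. We have $C_\alpha=0$ for $\alpha>\frac12$. For $\alpha\le\frac12$, condition \eqref{threshold} is optimal up to the value of $C_\alpha$, which our proof does not make explicit.

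One may hope to replace \eqref{threshold} by the necessary condition that a stable phase-locked state exists. The third result (Theorem \ref{T-counter}) shows that this is false for $\alpha<\frac12$ close to $\frac12$, already with three oscillators.

As in \cite{HR,R}, we combine a trapping argument for coherent configurations with a measure argument for incoherent ones. Those papers use the divergence of the vector field for the second part. We use instead an invariant cone for the difference of two solutions. Cones are a classical tool of hyperbolic dynamics; the point here is that ours is uniform in $N$ and survives collisions. Convergence of bounded solutions follows the gradient approach of \cite{HLX}. The lack of analyticity pointed out in \cite{PPS} is overcome by Kurdyka's inequality \cite{Kur}. To identify the limit, we classify the stable stationary measures of the mean-field problem. Here we build on the cut perturbations of Taylor \cite{T}, on the summation over gaps in \cite{PRY}, and on a Fourier positivity related to the entropy argument of \cite{BCM}.

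Section \ref{S-pre} collects the basic estimates. Section \ref{S-wp} treats supercritical well-posedness and the singular limit. Section \ref{S-bdd} describes bounded trajectories. Section \ref{S-sync} contains the synchronization theorem and the three-oscillator example. Stationary measures are studied in Appendix \ref{App}.

\section{Preliminaries}\label{S-pre}

\subsection{Basic properties and definitions}
Throughout, $N\geq2$ and $\alpha>0$. We set $h(0)=0$, $\T=\R/2\pi\Z$, $D(\Theta)=\max_{i,j}|\theta_i-\theta_j|$, and we write $\equiv$ for congruence modulo $2\pi$. Passing to a rotating frame, we assume $\sum_i\Omega_i=0$. Then $|\Omega_i|\le D(\Omega)$, and phase-locked states are equilibria.

By \cite[Propositions 3.2 and 3.4]{PPS}, Filippov's notion of solution takes the following form.

\begin{definition}
A solution of \eqref{KM} is a locally absolutely continuous curve $\Theta=(\theta_1,\dots,\theta_N)$ in $\R^N$ such that, for a.e. $t$, there is a skew-symmetric matrix $(y_{ij})$ with
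\begin{equation}\label{Fil}
\dot\theta_i=\Omega_i-\frac KN\sum_{j}y_{ij},\qquad y_{ij}=h(\theta_i-\theta_j)\ \text{ if }\theta_i\not\equiv\theta_j.
\end{equation}
The remaining entries vanish if $\alpha<\frac12$, lie in $[-1,1]$ if $\alpha=\frac12$, and are arbitrary if $\alpha>\frac12$.
\end{definition}

The sum $\sum_i\theta_i$ is conserved. For $\alpha\le\frac12$, every initial datum has exactly one solution on $[0,\infty)$ \cite[Theorems 3.1 and 3.3]{PPS}. We denote the semiflow by $\Phi_t$. \emph{Complete phase synchronization} means $\theta_1\equiv\dots\equiv\theta_N$.

\begin{lemma}\label{L-kernel}
The kernel is $C^1$ on $(0,2\pi)$, and
\begin{equation}\label{hprime}
h'(\theta)=\theta^{-2\alpha}\Big(\cos\theta-2\alpha\frac{\sin\theta}{\theta}\Big),\qquad 0<\theta\le\pi.
\end{equation}
\begin{enumerate}
\item If $\alpha\ge\frac12$, then $h'<0$ on $(0,2\pi)$, and $\sup h'<0$ if $\alpha>\frac12$. If $\alpha<\frac12$, then $h'>0$ on $(0,\tilde\theta)$ and $h'<0$ on $(\tilde\theta,\pi]$, where $\tilde\theta\in(0,\frac\pi2)$ solves $\tilde\theta=2\alpha\tan\tilde\theta$.
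\item $h(a)+h(b)\ge h(a+b)$ for $a,b\ge0$ with $a+b\le\pi$.
\item If $\alpha\le\frac12$, then $|h|\le1$ and $h(\theta)+2\theta$ is nondecreasing on $\R$.
\item Let $\alpha\le\frac12$, and let $\lambda_k=\frac k\pi\int_0^\pi h(\theta)\sin k\theta\,d\theta$, $k\in\Z$, be the Fourier coefficients of the distributional derivative of $h$. Then $\lambda_k>0$ for $k\ne0$, and $\lambda_\infty:=\lim_{|k|\to\infty}\lambda_k$ exists and is smaller than $\lambda_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from \eqref{hprime}. Item (2) holds because $h(\theta)/\theta$ decreases on $(0,\pi]$. For (3), formula \eqref{hprime} gives $h'\ge\theta^{-2\alpha}(\cos\theta-1)\geq-1$ on $(0,1]$ and $h'\ge-2$ on $[1,\pi]$, and the jumps of $h$ are upwards.

For (4), the function $\theta^{-2\alpha}$ is a positive multiple of $\int_0^\infty s^{2\alpha-1}e^{-s\theta}ds$, and for $k\ge1$
\[
\int_0^\pi e^{-s\theta}\sin\theta\sin k\theta\,d\theta=\frac{2ks\,(1+(-1)^ke^{-\pi s})}{(s^2+(k-1)^2)(s^2+(k+1)^2)}>0.
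\]
If $\alpha<\frac12$, then $\lambda_\infty=0$ by the Riemann--Lebesgue lemma. If $\alpha=\frac12$, the derivative of $h$ is a continuous function plus $2\delta_0$, so $\lambda_\infty=\frac1\pi$. In this case $\lambda_1=\frac1{2\pi}\int_0^\pi(\frac1\theta+\frac1{\pi-\theta})\sin^2\theta\,d\theta>\frac1\pi$.
\end{proof}

\subsection{Clusters and faces}
The \emph{cluster} of $i$ is $\mathcal C_i=\{j:\theta_j\equiv\theta_i\}$. We write $\Omega_A$ for the mean of $\Omega_j$ over a set $A$. The derivative of an absolutely continuous function vanishes a.e. on each level set. Hence, for a.e. $t$, oscillators in the same cluster have the same velocity. Averaging \eqref{Fil} over a cluster gives
\begin{equation}\label{red}
\dot\theta_i=\Omega_{\mathcal C_i}-\frac KN\sum_jh(\theta_i-\theta_j)\qquad\text{for a.e. }t.
\end{equation}
For $\alpha>\frac12$, conversely, \eqref{red} implies \eqref{Fil}: take $y_{ij}=\frac{N}{K\#\mathcal C_i}(\Omega_i-\Omega_j)$ inside each cluster.

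The hyperplanes $\theta_i-\theta_j\in2\pi\Z$ cut $\R^N$ into relatively open convex polyhedra, which we call \emph{faces}. A face $F$ is bounded modulo translations along $(1,\dots,1)$. The clusters are constant on $F$, and their number is $\dim F$. The right-hand side of \eqref{red} is a $C^1$ vector field $H_F$ tangent to $F$. For $\alpha\ge\frac12$ and $\Theta,\Theta+v\in F$, Lemma \ref{L-kernel}(1) gives
\begin{equation}\label{expand}
\big(H_F(\Theta+v)-H_F(\Theta)\big)\cdot v=\frac K{2N}\sum_{i,j}c_{ij}(v_i-v_j)^2,\qquad c_{ij}>0.
\end{equation}
If $\alpha>\frac12$, the $c_{ij}$ can be taken bounded below by a positive constant.

\begin{lemma}\label{L-diam}
Let $A$ be a set of $mN$ indices. Shift each $\theta_i$, $i\in A$, by a fixed multiple of $2\pi$, and let $d=\theta_p-\theta_q$, where $\theta_p$ and $\theta_q$ are the largest and the smallest of these phases. For a.e. $t$ with $d(t)<\pi$,
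\begin{equation}\label{diam0}
\dot d\le D(\Omega)-Km\,h(d)-\frac KN\sum_{j\notin A}\big(h(\theta_p-\theta_j)-h(\theta_q-\theta_j)\big).
\end{equation}
If $\alpha\le\frac12$, then
\begin{equation}\label{diam}
\dot d\le D(\Omega)-Km\,h(d)+2Kd.
\end{equation}
If $\alpha<\frac12$, one may replace $D(\Omega)$ by $\max_{i,j\in A}|\Omega_i-\Omega_j|$.
\end{lemma}

\begin{proof}
Subtract the equations \eqref{red} for $p$ and $q$, or the equations \eqref{KM} if $\alpha<\frac12$. Use Lemma \ref{L-kernel}(2) for $j\in A$ and Lemma \ref{L-kernel}(3) for $j\notin A$.
\end{proof}

\subsection{Gradient flow structure}
Let $\alpha\le\frac12$ and $W(\theta)=\int_0^\theta h\ge0$. Let $\mu_\Theta=\frac1N\sum_i\delta_{\theta_i}$ be the empirical measure on $\T$, and set
\[
E(\mu)=\frac12\iint W(x-y)\,d\mu(x)d\mu(y),\qquad V(\Theta)=-\Omega\cdot\Theta+KN\,E(\mu_\Theta).
\]
Then $H_F=-\nabla(V|_F)$. Along a solution, $\frac d{dt}W(\theta_i-\theta_j)=y_{ij}(\dot\theta_i-\dot\theta_j)$ a.e., since both sides vanish a.e. on $\{\theta_i\equiv\theta_j\}$. With $f_i=\frac1N\sum_jy_{ij}$, we obtain
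\begin{equation}\label{energy}
\frac d{dt}E(\mu_\Theta)=\frac1N\sum_if_i(\Omega_i-Kf_i),\qquad \frac d{dt}V(\Theta)=-|\dot\Theta|^2.
\end{equation}
Let $\um$ be the uniform probability measure on $\T$, that is, the incoherent state. By Lemma \ref{L-kernel}(4),
\begin{equation}\label{Emax}
E(\mu)=E(\um)-\frac12\sum_{k\ne0}\frac{\lambda_k}{k^2}\Big|\int e^{ikx}d\mu\Big|^2<E(\um)\qquad\text{for }\mu\ne\um.
\end{equation}
Lemma \ref{L-kernel}(3) also gives, by Gr\"onwall's lemma,
\begin{equation}\label{Lip}
|\Phi_t\Theta-\Phi_t\Theta'|\le e^{2Kt}|\Theta-\Theta'|.
\end{equation}

\begin{definition}
A probability measure $\mu$ on $\T$ is \emph{stationary} if $h*\mu=0$ $\mu$-a.e. For $\alpha<\frac12$, it is \emph{linearly stable} if
\[
Q_\mu(v):=\iint_{x\ne y}h'(x-y)|v(x)-v(y)|^2\,d\mu(x)d\mu(y)\ge0
\]
for all Lipschitz $v:\T\to\mathbb C$. An equilibrium $\Theta$ is linearly stable if $\mu_\Theta$ is.
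\end{definition}

The following result is proved in Appendix \ref{App}.

\begin{proposition}\label{P-stat}
Let $\mu$ be stationary.
\begin{enumerate}
\item If $\alpha\le\frac12$ and $\mu\neq\um$, then $\mu$ has an atom.
\item If $\alpha<\frac12$ and $\mu$ is linearly stable, then $\mu$ is a Dirac mass.
\end{enumerate}
\end{proposition}

\section{Well-posedness and singular limit in the supercritical regime}\label{S-wp}

\begin{theorem}\label{T-wp}
Let $\alpha>\frac12$. Every $\Theta_0\in\R^N$ has exactly one solution $\Theta$ on $[0,\infty)$, and the following hold.
\begin{enumerate}
\item If $\theta_i(t_0)\equiv\theta_j(t_0)$, then $\theta_i(t)\equiv\theta_j(t)$ for all $t\ge t_0$.
\item Let $\varepsilon_n\ge0$, $\varepsilon_n\to0$, and let $\Theta^n$ solve the system with kernel $h_{\varepsilon_n}$, with $\Theta^n(0)\to\Theta_0$. Then $\Theta^n\to\Theta$ locally uniformly on $[0,\infty)$.
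\item $\Theta$ is constant after a finite time.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Step 1: Sticking and uniqueness.} Take any solution, and let $A$ be a cluster at time $t_0$. For a short time the other oscillators stay at a positive distance from $A$. Hence \eqref{diam0} gives $\dot d\le C-Km\,h(d)$, with $d(t_0)=0$. Since $h(0^+)=+\infty$, we have $\dot d<0$ a.e. on $\{0<d<d_0\}$ for some $d_0>0$. So $d$ vanishes on a right neighborhood of $t_0$. The set of times with $\theta_i\equiv\theta_j$ is closed, and (1) follows.

In particular, a solution passing through a point of a face $F$ stays in $F$ for a short time. There it solves $\dot\Theta=H_F(\Theta)$. Since $H_F$ is $C^1$, two solutions that agree at some time agree slightly later. This proves uniqueness.

\step{Step 2: Compactness.} Let $\Theta^n$ be as in (2). Fix $t_0\ge0$ and $0<\eta<\frac\pi{3N}$. Cut the circle at all gaps of $\Theta^n(t_0)$ longer than $3\eta$; there is at least one. This splits the oscillators into groups. Enlarge the arc spanned by each group by $\eta$ on both sides. The enlarged arcs have length at most $3N\eta<\pi$ and mutual distance at least $\eta$.

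While each group stays in its enlarged arc, the natural frequencies and the forces between groups contribute at most a constant $C_\eta$ to each velocity, uniformly in $n$. The forces inside a group are attractive. Hence the sum $S_k$ of the $k$ smallest phases of a group satisfies $\dot S_k\ge-kC_\eta$, and the largest phase has derivative at most $C_\eta$. (If $\varepsilon_n=0$, use \eqref{red}.) It follows that the groups stay in their arcs on $[t_0,t_0+\eta/C_\eta]$. As $\eta$ is arbitrary, $(\Theta^n)$ is equicontinuous.

On the same interval $S_k+kC_\eta t$ is monotone with bounded oscillation. So the ordered phases $S_k-S_{k-1}$ have uniformly bounded variation. Ordering does not change $\sum_i|\dot\theta_i^n|$ a.e. Thus every subsequence has a further subsequence converging locally uniformly to a continuous curve $\Theta$ of locally bounded variation.

\step{Step 3: Identification of the limit.} For a set of indices $A$, let $\theta_A$ be the mean of $\theta_i$ over $A$. Let $O_A$ be the open set of times at which, in the limit $\Theta$, no member of $A$ collides with a non-member. The forces inside $A$ cancel in the equation for $\theta_A^n$, and the others converge locally uniformly on $O_A$. So $\theta_A$ is $C^1$ on $O_A$, with
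\[
\dot\theta_A=\Omega_A-\frac K{N\#A}\sum_{i\in A,\,j\notin A}h(\theta_i-\theta_j).
\]
On the set $\{t:\mathcal C_i(t)=A\}\subseteq O_A$, the difference $\theta_i-\theta_A$ takes countably many values. Hence $\theta_i$ maps null sets to null sets. Being continuous and of bounded variation, it is locally absolutely continuous by the Banach--Zarecki theorem. Moreover $\dot\theta_i=\dot\theta_A$ a.e. on that set, which is \eqref{red}. So $\Theta$ is a solution. Taking $\varepsilon_n>0$ proves existence, and uniqueness then proves (2).

\step{Step 4: Finite-time locking.} By (1), the solution eventually stays in a single face. It is bounded because $\sum_i\theta_i$ is conserved. For $s>0$, the vector $v(t)=\Theta(t+s)-\Theta(t)$ has zero sum, so \eqref{expand} gives $\frac d{dt}|v|^2\ge c|v|^2$ from then on, with $c>0$. Since $v$ is bounded, it vanishes.
\end{proof}

\section{Asymptotics of bounded trajectories}\label{S-bdd}

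In this section $N$, $K$ and $\Omega$ are arbitrary.

\subsection{Convergence}

\begin{proposition}\label{P-conv}
Every bounded solution converges to an equilibrium. If $\alpha\ge\frac12$, it is constant after a finite time.
\end{proposition}

\begin{proof}
The case $\alpha>\frac12$ is Theorem \ref{T-wp}(3). For $\alpha\le\frac12$, by \eqref{energy}, $V(\Theta(t))$ decreases to a finite limit $V_\infty$ and $\int_0^\infty|\dot\Theta|^2<\infty$. If the value $V_\infty$ is attained, the solution is constant from then on.

Let $\alpha=\frac12$. The solution meets finitely many faces. So there are a face $F$ and times $t_n\to\infty$ with $\Theta(t_n)\in F$ and $H_F(\Theta(t_n))\to0$. By \eqref{expand}, $V|_F$ is concave, whence
\[
V(\Theta(t_1))\le V(\Theta(t_n))-H_F(\Theta(t_n))\cdot(\Theta(t_1)-\Theta(t_n))\longrightarrow V_\infty.
\]
Thus $V_\infty$ is attained.

Let $\alpha<\frac12$, and suppose that $V_\infty$ is not attained. On $[-\pi,\pi]$, $W$ is $|\theta|^{2-2\alpha}$ times an entire function. So on any ball the $C^1$ function $V$ is definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{DM}. We use \cite[Theorem 1]{Kur}: if $f$ is positive, differentiable and definable on a bounded open set, then there are $c,\rho>0$ and a positive increasing $C^1$ function $\Psi$ such that $|\nabla(\Psi\circ f)|\ge c$ on $\{f<\rho\}$. Apply this to $f=V-V_\infty$ on the part of a large ball where $f>0$. For large $t$ we get $c|\dot\Theta|\le-\frac d{dt}\Psi(f(\Theta))$. Hence the trajectory has finite length, and its limit is an equilibrium.
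\end{proof}

Since the semiflow is not invertible, an open set of data could in principle be collapsed onto an unstable equilibrium. The next two subsections exclude this.

\subsection{Generic limits in the critical and supercritical regimes}

\begin{proposition}\label{P-gen1}
Let $\alpha\ge\frac12$. For almost every $\Theta_0$, if the solution is bounded, then it reaches complete phase synchronization in finite time.
\end{proposition}

\begin{proof}
Call a face \emph{sticky} if each of its clusters $A$ admits entries $y_{ij}$, allowed in \eqref{Fil}, with $\Omega_i-\frac KN\sum_{j\in A}y_{ij}=\Omega_A$ for all $i\in A$. Faces of dimension $N$ are sticky, and so are all faces if $\alpha>\frac12$. On a sticky face $F$, the integral curves of $H_F$ solve \eqref{Fil}. By uniqueness, the solution from $\Theta\in F$ follows $H_F$ until its exit time $\tau(\Theta)\le\infty$. If this time is finite, let $e(\Theta)\in\partial F$ be the exit point. Put $n=\dim F$.

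\step{Step 1: If $Z\subseteq\partial F$ is $\mathcal H^{n-1}$-null, then $e^{-1}(Z)$ is null in $F$.} Let $\Theta,\Theta'$ lie in a compact subset of $F$, with $s=\tau(\Theta')-\tau(\Theta)\ge0$ small. By \eqref{expand}, distances do not decrease along the flow in $F$. Therefore
\[
|\Theta-\Theta'|\le|\Theta-\Phi_s\Theta'|+Cs\le|e(\Theta)-e(\Theta')|+C|\tau(\Theta)-\tau(\Theta')|.
\]
So $e^{-1}(Z)$ is a countable union of Lipschitz images of subsets of $Z\times\R$. The latter set is $\mathcal H^n$-null, since $\partial F$ lies in finitely many hyperplanes.

\step{Step 2: Exit through a face $G$ of dimension $n-1$.} On $G$ exactly two clusters $A,B$ of $F$ meet. Label them so that $\omega=\Omega_A-\Omega_B\ge0$, and put $\omega_*=K(\#A+\#B)/N$. If $\alpha>\frac12$, then $G$ is sticky. The same holds if $\omega\le\omega_*$: take $y_{ij}=\omega/\omega_*$ for $i\in A$, $j\in B$. In these cases we speak of a \emph{merger}.

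Otherwise $\alpha=\frac12$ and $\omega>\omega_*$. Near $G$, the relative phase $u$ of $A$ and $B$, taken close to $0$, satisfies $\dot u=\omega-\omega_*\operatorname{sgn}u+O(u)>0$. The solution then passes into a face $F'$ with the same clusters as $F$, which is again sticky. We call this a \emph{crossing}. The field $H_{F'}$ extends to a $C^1$ field transversal to $G$. By the flow-box theorem and Fubini's theorem, the points of $G$ whose orbit begins with an arc inside a given null subset of $F'$ form a null subset of $G$.

\step{Step 3: Conclusion.} Let $X_0$ consist of the points of sticky faces $F$, with $\dim F\ge2$, which are zeros of $H_F$ or exit through a face of dimension at most $\dim F-2$. By \eqref{expand}, the zeros of $H_F$ lie on a line. With Step 1, this shows that $X_0$ is null in every sticky face. Let $X_{p+1}$ consist of the points of sticky faces whose solution exits by a merger or a crossing and lies in $X_p$ immediately afterwards. Membership in $X_p$ is constant along an orbit inside a face. By Steps 1 and 2 and induction, each $X_p$ is null in every sticky face.

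Take a collisionless $\Theta_0\notin\bigcup_pX_p$. Its solution passes through sticky faces by mergers and crossings. There are at most $N-1$ mergers. Between them, each relative phase crosses $2\pi\Z$ in one direction only and, as $\alpha=\frac12$ in that case, with bounded speed. So these events do not accumulate, and the description holds for all time. If the solution is bounded, it stops at a zero of some $H_F$ by Proposition \ref{P-conv}. Since it avoids $X_0$, we have $\dim F=1$.
\end{proof}

\subsection{Generic limits in the subcritical regime}

\begin{proposition}\label{P-gen2}
Let $\alpha<\frac12$. For almost every $\Theta_0$, if the solution is bounded, then it converges to a linearly stable equilibrium.
\end{proposition}

\begin{proof}
Say that $i\sim j$ at $\Theta$ if $\theta_i\equiv\theta_j$ and $\Omega_i=\Omega_j$. Put
\[
M(\Theta)=\Theta+\{v:\ v_i=v_j\text{ whenever }i\sim j\}.
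\]
There are countably many such affine spaces. If $\Omega_i=\Omega_j$, Lemma \ref{L-diam} with $A=\{i,j\}$ gives $\dot d\le-c\,d^{1-2\alpha}$ for small $d$. So two identical oscillators that come close enough collide in finite time and never separate. Consequently each $M(\Theta)$ is forward invariant, and $M(t):=M(\Theta(t))$ is nonincreasing and locally constant to the right. If $\Theta(t)\to\Theta^\infty$, then $M(t)=M(\Theta^\infty)$ for large $t$.

\step{Step 1: Short time intervals.} Fix a solution and $\tau\ge0$, and let $\Pi$ be the orthogonal projection onto $M(\tau)$. We claim that, for all $0\le s\le\tau\le t$ close enough to $\tau$, there is a neighborhood $U$ of $\Theta(s)$ such that the map
\[
\Pi\Phi_{t-s}:U\cap M(s)\longrightarrow M(\tau)=M(t)
\]
pulls back null sets to null sets.

The forces between indices equivalent at $\Theta(\tau)$ cancel under $\Pi$. For any other pair, either $\theta_i(\tau)\not\equiv\theta_j(\tau)$, or $\dot\theta_i(\tau)-\dot\theta_j(\tau)=\Omega_i-\Omega_j\ne0$. Hence, along all solutions in a small ball around $\Theta(\tau)$, the difference $u=\theta_i-\theta_j$ either stays away from $2\pi\Z$, or has a derivative of fixed sign bounded away from zero. The same is true for convex combinations of two such differences. In both cases $\int_s^t|h'(u)|\le C(t-s)^{1-2\alpha}$.

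Together with \eqref{Lip}, this shows that $R=\Pi\Phi_{t-s}-\Pi$ has Lipschitz constant at most $\frac12$ near $\Theta(s)$, if $t-s$ is small. So $\mathrm{id}+R$ is a bi-Lipschitz map from $U\cap M(s)$ into $M(s)$. Since $\Pi\Phi_{t-s}=\Pi\circ(\mathrm{id}+R)$, the claim follows from Fubini's theorem.

\step{Step 2: Long time intervals.} Let $X$ be a null subset of one of the spaces $M$, and let $T\in\mathbb N$. We claim that the data with $\Theta(T)\in X$ and $M(T)=M$ form a null set. We may assume $M(0)=\R^N$.

For each such solution, compactness of $[0,T]$ gives rational times $0=t_0<\dots<t_p=T$ such that Step 1 applies on each $[t_k,t_{k+1}]$. The neighborhoods $U_k\ni\Theta(t_k)$ may be taken to be rational balls. There are countably many choices of the times, the balls and the spaces $M(t_k)$. For a fixed choice, $\Theta(t_{k+1})=\Pi_{k+1}\Phi_{t_{k+1}-t_k}\Theta(t_k)$, where $\Pi_{k+1}$ projects onto $M(t_{k+1})$. By backward induction, the possible values of $\Theta(t_k)$ form a null subset of $M(t_k)$. The case $k=0$ is the claim.

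\step{Step 3: Conclusion.} Let $\Theta^\infty$ be an equilibrium that is not linearly stable, and put $M=M(\Theta^\infty)$. At an equilibrium, equal phases have equal natural frequencies. So the vector field restricted to $M$ is $C^1$ near $\Theta^\infty$. Its linearization is symmetric with quadratic form $-\frac{KN}2Q_{\mu_{\Theta^\infty}}$, and thus has a positive eigenvalue.

By the center-stable manifold theorem \cite[Theorem III.7]{S}, $\Theta^\infty$ has a neighborhood in $M$ such that all points whose forward orbit remains in it lie in a $C^1$ disc of positive codimension. Countably many of these neighborhoods cover all such equilibria. A solution converging to one of them lies in one of the discs at a large integer time. Step 2 and Proposition \ref{P-conv} finish the proof.
\end{proof}

\section{Synchronization of the singular weighted system}\label{S-sync}

It remains to prove, for $\alpha\le\frac12$, that almost all solutions are bounded, and to identify the linearly stable equilibria. In the proofs of the first three subsections we rescale time so that $K=1$. We write $\mu_t=\mu_{\Theta(t)}$ and $\|v\|^2=\frac1N\sum_iv_i^2$. Distances between measures are Kantorovich distances.

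\subsection{Trapping away from the incoherent state}

\begin{proposition}\label{P-trap}
Let $\alpha\le\frac12$ and $\kappa>0$. There is $\sigma=\sigma(\alpha,\kappa)>0$ with the following property. If $D(\Omega)\le\sigma K$ and $\dist(\mu_t,\um)\ge\kappa$ for some $t$, then the solution is bounded.
\end{proposition}

\begin{proof}
Otherwise there are systems of arbitrary sizes $N_n$, with $D_n=D(\Omega^n)\to0$, having unbounded solutions with $\dist(\mu^n_0,\um)\ge\kappa$. By \eqref{Emax} and compactness, $E(\mu_0^n)\le E(\um)-2\eta$ for some $\eta>0$.

Put $\sigma_n=2D_n+\frac1n$. By \eqref{energy}, $\frac d{dt}E\le\|f\|(D_n-\|f\|)\le-\sigma_n^2/2$ whenever $\|f\|\ge\sigma_n$. Since $E\ge0$, there is a time $t_n$ at which \eqref{Fil} holds, $\|f\|\le\sigma_n$, and $E(\mu^n_{t_n})\le E(\um)-\eta$. Along a subsequence, $\mu^n_{t_n}\to\mu\ne\um$. For smooth $\phi$,
\[
\iint h(x-y)(\phi(x)-\phi(y))\,d\mu^n_{t_n}d\mu^n_{t_n}=\frac2{N_n}\sum_if_i\phi(\theta_i)\longrightarrow0.
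\]
The integrand is continuous, so $\mu$ is stationary. By Proposition \ref{P-stat}(1), it has an atom, of mass $2m$, say.

Choose $\ell\in(0,1)$ with $m\,h(d)>3d$ on $(0,2\ell]$. For large $n$ we have $D_n<\ell$, and at time $t_n$ a set $A$ of at least $mN_n$ oscillators lies in an arc of length $\ell$. For any set containing $A$, \eqref{diam} gives $\dot d<0$ on $\{\ell\le d\le2\ell\}$. So, once such a set lies in an arc of length $\ell$, it does so forever.

Fix $i\in A$ and any $j$. If $\theta_j-\theta_i$ meets $2\pi\Z$ after time $t_n$, we apply this to $A\cup\{j\}$. If not, $\theta_j-\theta_i$ stays in an interval of length $2\pi$. In both cases it is bounded. As $\sum_j\theta_j$ is conserved, the solution is bounded, a contradiction.
\end{proof}

\subsection{Escape from the incoherent state}

\begin{proposition}\label{P-cone}
Let $\alpha\le\frac12$. There is $\kappa=\kappa(\alpha)>0$ such that, for every $N$ and whenever $D(\Omega)\le\kappa K$, the set
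\[
\mathcal B=\{\Theta_0\in\R^N:\ \dist(\mu_t,\um)\le\kappa\text{ for all }t\ge0\}
\]
has Lebesgue measure zero.
\end{proposition}

\begin{proof}
By Lemma \ref{L-kernel}(4), $\lambda_*=\max_k\lambda_k$ is attained on a finite symmetric set $\Lambda\subset\Z\setminus\{0\}$. Moreover, $\lambda'=\sup_{k\notin\Lambda}\lambda_k$ satisfies $0\leq\lambda_\infty\le\lambda'<\lambda_*$. Put $\gamma=\lambda_*-\lambda'$ and $\eta=\gamma/8$.

Take two solutions $\Theta,\tilde\Theta$ starting in $\mathcal B$, with empirical measures $\mu,\tilde\mu$. Set
\[
v=\tilde\Theta-\Theta,\qquad z_k=\int\phi_k\,d(\tilde\mu-\mu),\qquad\phi_k(x)=\frac{e^{-ikx}}{-ik},\qquad z=(z_k)_{k\in\Lambda}.
\]
We work at times when $\|v\|\le r$. Below, $o(1)$ denotes a quantity that tends to zero as $r,\kappa\to0$, uniformly in $N$, $\Omega$ and the solutions. For $s\in[0,1]$, let $\mu^s$ be the empirical measure of $\Theta^s=\Theta+sv$, and let $v_k^s=\frac1N\sum_jv_je^{-ik\theta_j^s}$. Then $\dist(\mu^s,\um)\le\kappa+r$. Since $z_k=\int_0^1v_k^s\,ds$,
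\begin{equation}\label{zv}
|v_k^s-z_k|\le|k|\,\|v\|^2\qquad(k\in\Lambda).
\end{equation}

\step{Step 1: The dominant modes.} Let $G(x,y)=h(x-y)(\phi_k'(x)-\phi_k'(y))$. By \eqref{Fil} and skew-symmetry,
\[
\frac d{dt}\int\phi_k\,d\mu=\frac1N\sum_j\Omega_j\phi_k'(\theta_j)-\frac12\iint G\,d\mu\,d\mu .
\]
Put $g_\nu(x)=\int G(x,y)\,d\nu(y)$. As $G$ is symmetric,
\[
\dot z_k=-\int g_\nu\,d(\tilde\mu-\mu)+O(\kappa\|v\|),\qquad\nu=\tfrac12(\mu+\tilde\mu).
\]
For the uniform measure, $g_\um=-(h*\phi_k')=-\lambda_k\phi_k$, with convolution taken with respect to $\um$.

The function $G$ is Lipschitz, and $\partial_xG$ is bounded and continuous off the diagonal. Measures near $\um$ give uniformly small mass to short arcs. Cutting off a neighborhood of the diagonal, we see that $g_\nu-g_\um$ has Lipschitz constant $o(1)$. Therefore, for small $r$ and $\kappa$,
\begin{equation}\label{cone1}
|\dot z-\lambda_*z|\le\eta\|v\|.
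\end{equation}

\step{Step 2: The full difference.} We choose an even trigonometric polynomial $w=\sum_{|k|\le n_0}w_ke^{ik\theta}$, with $n_0\ge\max\Lambda$, such that
\[
w\le h'\ \text{ on }(0,2\pi),\qquad|w_k-(\lambda_k-\lambda_\infty)|\le\eta\ \text{ for }|k|\le n_0.
\]
To get it, approximate uniformly from below the continuous function $h'$ if $\alpha=\frac12$, or $\min\{h',L\}$ with $L$ large if $\alpha<\frac12$. Thus $w$ depends only on $\alpha$.

For $\alpha=\frac12$, the admissible values $y_{ij}\in[-1,1]$ fill the upward jumps of $h$. So in all cases
\[
(\tilde y_{ij}-y_{ij})(v_i-v_j)\ge(v_i-v_j)^2\int_0^1w(\theta_i^s-\theta_j^s)\,ds.
\]
Summing over $i$ and $j$, we find
\[
\frac12\frac d{dt}\|v\|^2\le\int_0^1\Big(-\frac1N\sum_iv_i^2\,(w*\mu^s)(\theta_i^s)+\sum_{|k|\le n_0}w_k|v_k^s|^2\Big)ds .
\]
Here $-w*\mu^s\le\lambda_\infty+\eta+o(1)$, and $w_k\le(\lambda'-\lambda_\infty+\eta)+\gamma\mathbf 1_\Lambda(k)$. The Gram matrix of the functions $e^{ikx}$, $|k|\le n_0$, in $L^2(\mu^s)$ is the identity up to $o(1)$. Hence $\sum_{|k|\le n_0}|v_k^s|^2\le(1+o(1))\|v\|^2$. Using \eqref{zv}, we obtain, for small $r$ and $\kappa$,
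\begin{equation}\label{cone2}
\frac12\frac d{dt}\|v\|^2\le(\lambda_*-\gamma+3\eta)\|v\|^2+\gamma|z|^2.
\end{equation}

\step{Step 3: An invariant cone.} Fix such an $r$. Decrease $\kappa$ so that $|z|\le r/4$ at all times. Let $J=4|z|^2-\|v\|^2$. By \eqref{cone1}, \eqref{cone2} and $4|z|\|v\|\le4|z|^2+\|v\|^2$,
\[
\tfrac12\dot J\ge(4\lambda_*-\gamma-4\eta)|z|^2-(\lambda_*-\gamma+4\eta)\|v\|^2\ge\big(\lambda_*-\tfrac\gamma2\big)J .
\]
If $J>0$, then $\|v\|<2|z|\le r/2$, so this inequality applies. Thus $J(0)>0$ would force exponential growth of $J$ for all time, contradicting $J\le r^2/4$. We conclude that $J\le0$ for every pair of points of $\mathcal B$.

Now fix $\Theta\in\mathcal B$ and $k\in\Lambda$. The vector $v_j=\cos k\theta_j$ satisfies $\|v\|^2=\frac12+o(1)$ and $v^0_{\pm k}=\frac12+o(1)$. So $4\sum_{l\in\Lambda}|v_l^0|^2>\|v\|^2$ if $\kappa$ is small. By \eqref{zv}, we have $J>0$ for all sufficiently small $v$ in an open cone around this vector. Hence $\Theta$ is not a density point of $\mathcal B$. The set $\mathcal B$ is closed by \eqref{Lip}, and Lebesgue's density theorem shows that it is null.
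\end{proof}

\subsection{Almost global synchronization}

\begin{lemma}\label{L-unique}
Let $\alpha<\frac12$. Up to translation, there is at most one equilibrium with $D(\Theta)<\tilde\theta$. There is $\sigma=\sigma(\alpha)>0$ such that, if $D(\Omega)\le\sigma K$, every linearly stable equilibrium satisfies $D(\Theta)<\tilde\theta$ after shifting its phases by multiples of $2\pi$.
\end{lemma}

\begin{proof}
By Lemma \ref{L-kernel}(1), $V$ is strictly convex modulo translations on the convex set $\{D(\Theta)<\tilde\theta\}$. This gives the first assertion.

If the second one fails, there are linearly stable equilibria $\Theta^n$ violating it, with $D(\Omega^n)\to0$. We may assume $\mu_{\Theta^n}\to\mu$. Then $h*\mu_{\Theta^n}\to h*\mu$ uniformly, and $(h*\mu_{\Theta^n})(\theta_i^n)=\Omega_i^n$. So $\mu$ is stationary. It is linearly stable, because the integrand of $Q_\mu(v)$ extends continuously by zero to the diagonal. By Proposition \ref{P-stat}(2), $\mu=\delta_0$ after a rotation.

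It follows that $\max_i|h(\theta_i^n)|\to0$. So for large $n$ every phase is close to $0$ or to $\pi$, and some are close to $0$. If some were close to $\pi$, a function $v$ equal to $0$ near $0$ and to $1$ near $\pi$ would give $Q_{\mu_{\Theta^n}}(v)<0$, since $h'(\pi)<0$. Hence all phases are close to $0$, a contradiction.
\end{proof}

\begin{theorem}\label{T-main}
For every $\alpha>0$ there is $C_\alpha\in[0,\infty)$, with $C_\alpha=0$ for $\alpha>\frac12$, such that the following holds for all $N\ge2$, all $\Omega$ and all $K>C_\alpha D(\Omega)$.
\begin{enumerate}
\item If $\alpha\ge\frac12$ or $D(\Omega)=0$, then for almost every $\Theta_0\in\R^N$ the solution of \eqref{KM} reaches complete phase synchronization in finite time and remains synchronized.
\item If $\alpha<\frac12$, there is a phase-locked state $\Theta^*$ with $D(\Theta^*)<\tilde\theta$, unique up to translation. For almost every $\Theta_0\in\R^N$, the solution converges, modulo $2\pi$, to a translate of $\Theta^*$.
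\end{enumerate}
\end{theorem}

\begin{proof}
For $\alpha>\frac12$, all solutions are bounded by Theorem \ref{T-wp}, and Proposition \ref{P-gen1} applies.

For $\alpha\le\frac12$, take $\kappa$ from Proposition \ref{P-cone}. Let $1/C_\alpha$ be the minimum of $\kappa$, of $\sigma(\alpha,\kappa)$ from Proposition \ref{P-trap} and, if $\alpha<\frac12$, of $\sigma(\alpha)$ from Lemma \ref{L-unique}. Every unbounded solution then starts in the null set $\mathcal B$. For $\alpha=\frac12$ we conclude by Proposition \ref{P-gen1}.

For $\alpha<\frac12$, Proposition \ref{P-gen2} and Lemma \ref{L-unique} give (2), including the existence of $\Theta^*$. If $D(\Omega)=0$, then $\Theta^*=0$. By \eqref{diam}, $\dot d\le-c\,d^{1-2\alpha}$ once the diameter $d$ is small, so $d$ vanishes in finite time.
\end{proof}

\begin{remark}
Let $\alpha\le\frac12$. Since $|\dot\theta_i-\Omega_i|\le K$, no solution is bounded if $K<\frac12D(\Omega)$. So the order of the threshold is optimal.

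The null set cannot be removed, whatever the constant. Take $N=2p$ and two regular $p$-gons with natural frequencies $\pm\omega\neq0$. They remain regular, and their relative angle solves
\[
\dot\varphi=2\omega-\frac Kp\sum_{j=1}^ph\Big(\varphi+\frac{2\pi j}p\Big)=2\omega+O(K/p),
\]
because $h$ has bounded variation and zero mean. For large $p$ this solution is unbounded.
\end{remark}

\subsection{Three oscillator case: locking and slipping coexist}

\begin{theorem}\label{T-counter}
For every $\alpha<\frac12$ close enough to $\frac12$, there is $\omega>0$ such that \eqref{KM} with $N=K=3$ and $\Omega=(\omega,0,-\omega)$ has both
\begin{enumerate}
\item a phase-locked state that is asymptotically stable modulo translations, and
\item a nonempty open set of initial data whose phase differences are unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\delta=1-2\alpha$, $L=\log(1/\delta)$, $\rho=\delta^{2/3}$ and $\omega=h(\rho)+h(2\rho)$. All asymptotics refer to $\delta\to0$. The differences $x=\theta_1-\theta_2$ and $y=\theta_2-\theta_3$ satisfy
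\[
\dot x=\omega-2h(x)+h(y)-h(x+y),\qquad\dot y=\omega-2h(y)+h(x)-h(x+y).
\]
By \eqref{hprime},
\begin{equation}\label{hsmall}
u^{\delta-1}(\delta-u^2/2)\le h'(u)\le\delta/u\qquad(0<u\le1).
\end{equation}
So $h'>0$ on $(0,\delta^{0.6}]$. The equilibrium $x=y=\rho$ is therefore a nondegenerate local minimum of $V$ modulo translations, which proves (1).

Let $I=[\delta^{0.48},\delta^{0.4}]$. We claim that the solution from $(0,y_0)$ reaches $y=2\pi$ with $x=\delta^{4/9+o(1)}$, uniformly in $y_0\in I$. In particular $x\in I$ at that time. The system is periodic and symmetric in $x$ and $y$, so the motion repeats forever with the roles exchanged, and it is unbounded. Since $\dot x=\omega>0$ on $\{x=0\}$, an open set of data reaches $\{0\}\times I$. Thus the claim proves (2).

Let $q(u)=1-\sin u/|u|_o$ on $(0,2\pi)$. Then $q'$ is Lipschitz, $q'(u)=O(u)$ and $q(u)\asymp u^2$. We have $h=1-q+O(\delta L)$ on $[\delta^2,2\pi-\delta^2]$, and $\omega=2+O(\delta L)$. Hence, for $\delta^2\le x\le y$ and $x+y\le2\pi-\delta^2$,
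\begin{equation}\label{xy}
\dot x=xq'(y)+O(x^2+\delta L),\qquad\dot y=3q(y)+O(xy+\delta L).
\end{equation}

\step{Step 1: Up to $y_1=\delta^{1/3}L^2$.} Consider the region $0\le x\le\delta^{0.6}$, $\delta^{0.49}\le y\le y_1$. By \eqref{hsmall}, in this region $-\delta x/y\le h(y)-h(x+y)\le2xy$. Also $h(2u)-h(u)\ge\delta/3$ for $u\in[\rho/2,2\rho]$. Therefore
\[
\dot x\ge\delta/2\ \text{ if }x\le\rho/2,\qquad\dot x\le2xy-\delta/2\ \text{ if }x\ge4\rho.
\]
So $x$ reaches $\delta^2$ within time $2\delta$, during which $y$ changes by $O(\delta)$. From then on $x\geq\delta^2$, and $\dot y\asymp y^2$ by \eqref{xy}.

We have $x\le4\rho$ as long as $y<\delta^{1/3}/16$. Afterwards $dx/dy\le Cx/y$ whenever $x\ge4\rho$, so $x\le\rho L^{C'}$. The solution thus leaves the region through $y=y_1$, after a time at least $c\,\delta^{-0.4}$. This exceeds the time $\rho/\delta=\delta^{-1/3}$ within which $x$ reaches $\rho/2$. Hence $\rho/2\le x\le\rho L^{C'}$ when $y=y_1$.

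\step{Step 2: Up to $x+y=2\pi-\delta^2$.} Let $Z=x\,q(y)^{-1/3}$. Its value at $y=y_1$ is $Z_1=\delta^{4/9+o(1)}$. As long as $\frac12\le Z/Z_1\le2$, we have $x\asymp Z_1y^{2/3}$, $x\ge c\rho$, $x=o(y)$ and $\dot y\asymp y^2$. By \eqref{xy}, $\frac d{dt}\log Z=O(x+\delta L/x)$. Consequently
\[
\Big|\log\frac Z{Z_1}\Big|\le C\int_{y_1}^{2\pi}\Big(Z_1y^{2/3}+\frac{\delta L}\rho\Big)\frac{dy}{y^2}\le\delta^{1/3+o(1)}+\frac{C}{L}\longrightarrow0.
\]
So these bounds persist until $x+y=2\pi-\delta^2$. At that time $x=x_2=\delta^{4/9+o(1)}$.

\step{Step 3: Up to $y=2\pi$.} It remains for $y$ to advance by $x_2+\delta^2$. As long as $x_2/3\le x\le2x_2$, we have $h(x)=1+o(1)$. With $a=-h(y)\in[0,1]$, the equations give $\dot y\ge2(1+a)-o(1)$ and $|\dot x|\le1+a+o(1)$. Thus $|dx/dy|\le\frac12+o(1)$, and $x$ stays in that range until $y=2\pi$. This proves the claim.
\end{proof}

\begin{remark}
We have not determined the best value of $C_\alpha$ for $\alpha\le\frac12$. We do not know whether the coexistence in Theorem \ref{T-counter} can occur for $\alpha=\frac12$, or for small $\alpha>0$. Our proof of Theorem \ref{T-main} uses $\lambda_k>0$ for all $k\neq0$ and $h'(0^+)=+\infty$ or a jump at $0$. It does not settle the conjecture of \cite{HR} for $\alpha=0$.
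\end{remark}

\appendix

\section{Stationary measures}\label{App}

Here we prove Proposition \ref{P-stat}. We adopt the convention $h'(0)=0$, so that diagonal terms drop out of all integrals involving $h'$.

\subsection{An inequality across a gap}
Let $\alpha<\frac12$. Define the even periodic functions
\[
\Gamma(\theta)=|\theta|_o^{-2\alpha},\qquad g(\theta)=2\alpha|\theta|_o^{-2\alpha-1}|\sin\theta|,\qquad p=\Gamma+g.
\]
Then $h=\Gamma\sin$ and $h'=\Gamma\cos-g$, and $p$ decreases on $(0,\pi]$. Let $P$ be the odd periodic function with $P(0)=0$ and $P=p-p(\pi)$ on $(0,\pi]$. It is continuous and decreasing on $(0,2\pi)$.

\begin{lemma}\label{L-gap}
For $0\le a<b\le2\pi$ with $b-a\le\pi$,
\[
T(a,b):=(h(b)-h(a))\cot\frac{b-a}2-h'(a)-h'(b)\ge P(b)-P(a).
\]
If $a=0$ or $b=2\pi$, then $T(a,b)=P(b)-P(a)+p(\pi)$.
\end{lemma}

\begin{proof}
Both sides are invariant under $(a,b)\mapsto(2\pi-b,2\pi-a)$. So we may assume $a+b\le2\pi$, which gives $a<\pi$ and $a\le|b|_o$. If $a=0$, then $T=\Gamma(b)(1+\cos b)-h'(b)=p(b)$, as asserted.

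If $a>0$, put $d=(b-a)/2$. Expanding $T$, we get
\[
T=g(a)+g(b)-(\Gamma(a)-\Gamma(b))(\cos a+\sin a\cot d).
\]
The last factor is at most $1+\sin a/d$. By convexity of $\Gamma$ on $(0,\pi]$, we have $0\le\Gamma(a)-\Gamma(b)\le2d\,|\Gamma'(a)|$. Since $|\Gamma'(a)|\sin a=g(a)$,
\[
T\ge g(b)-g(a)-\Gamma(a)+\Gamma(b)=p(b)-p(a)\ge P(b)-P(a).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{P-stat}(1)}
Let $S$ be the support of $\mu$ and $\chi=h*\mu$. A \emph{gap} is a component of $\T\setminus S$. If $\alpha<\frac12$, or if $\mu$ has no atoms, then $\chi$ is continuous and vanishes on $S$.

Let $\alpha=\frac12$, and suppose that $\mu$ has no atoms. Then $\chi$ is strictly decreasing on every gap and vanishes at its ends, so there are no gaps. Thus $\chi=0$ on $\T$, and $\mu=\um$ by Lemma \ref{L-kernel}(4).

From now on $\alpha<\frac12$. Put $s(x)=\int h'(x-y)\,d\mu(y)\in[-2,\infty]$. Let $x$ be a non-isolated point of $S$, and take $x_n\to x$ in $S\setminus\{x\}$. The quotients $\frac{h(x_n-y)-h(x-y)}{x_n-x}$ have zero $\mu$-integral and are at least $-2$. They tend to $h'(x-y)$ for $y\ne x$, and to $+\infty$ for $y=x$. Fatou's lemma gives
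\begin{equation}\label{Fatou}
\mu(\{x\})=0\quad\text{and}\quad s(x)\le0\qquad\text{at every non-isolated }x\in S.
\end{equation}

Next, let $\nu\geq0$ be an atomless measure with $\iint\Gamma(x-y)\,d\nu\,d\nu<\infty$. For bounded $v$,
\begin{equation}\label{Pars}
\iint h'(x-y)v(x)\overline{v(y)}\,d\nu(x)d\nu(y)=\sum_k\lambda_k\Big|\int e^{ikx}v\,d\nu\Big|^2.
\end{equation}
Indeed, the Fej\'er means of $h'$ converge to $h'$ away from $0$. They are bounded by a multiple of the maximal function of $\Gamma$, hence by $C\Gamma$. One passes to the limit by dominated convergence on the left and monotone convergence on the right.

If $\mu$ has no atoms, then $S$ has no isolated points, so $s\le0$ on $S$. Since $h'\ge c\Gamma-C$ away from $0$, identity \eqref{Pars} applies with $\nu=\mu$ and $v=1$. It gives $\sum_k\lambda_k|\int e^{ikx}d\mu|^2\le0$, that is, $\mu=\um$. \qed

\subsection{Proof of Proposition \ref{P-stat}(2)}
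Suppose that $\mu$ is stationary, linearly stable and not a Dirac mass. Every gap has length at most $\pi$. Otherwise $S$ would lie in an arc shorter than $\pi$, and $\chi$ would not vanish at the extreme points of $S$.

By \eqref{Fatou}, the atoms are exactly the isolated points of $S$. For an atom $x$, write $m_x=\mu(\{x\})$ and $r_x=\dist(x,S\setminus\{x\})$. Testing stability with the indicator of $x$, which is Lipschitz on $S$, gives $s(x)\ge0$.

\step{Step 1: Summability over the atoms.} Let $(x-a,x)$ and $(x,x+b)$ be the gaps adjacent to an atom $x$. Put $\psi(t)=\int_{y\ne x}h'(t-y)\,d\mu(y)$. Since $\chi$ vanishes on $S$, the means of $\psi$ over these gaps are $-m_xh(a)/a$ and $-m_xh(b)/b$.

On $(0,2\pi)$, $h'$ differs from the convex function $(1-2\alpha)(\theta^{-2\alpha}+(2\pi-\theta)^{-2\alpha})$ by a Lipschitz function. So on $(x-a,x+b)$, $\psi$ is the sum of a convex function and a $C$-Lipschitz function, with $C=C(\alpha)$. Consider the uniform laws on the two gaps, mixed with weights $\frac b{a+b}$ and $\frac a{a+b}$. The mixture has mean $x$ and mean absolute deviation $\frac{ab}{a+b}\le r_x$. Jensen's inequality gives
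\[
0\le s(x)=\psi(x)\le-\frac{m_x}2\,\frac{h(r_x)}{r_x}+Cr_x .
\]
Hence $m_xr_x^{-2\alpha}\le C'r_x$; this is trivial when $r_x\ge1$. Since $\sum_xr_x\le2\pi$,
\begin{equation}\label{sum}
\sum_xm_xr_x^{-2\alpha}<\infty.
\end{equation}
In view of \eqref{Fatou}, $s$ is also bounded above on $S$. Therefore $\iint_{x\ne y}\Gamma(x-y)\,d\mu\,d\mu<\infty$.

\step{Step 2: The measure is purely atomic.} Let $S'$ be the set of non-isolated points of $S$, and let $\nu=\mu|_{S'}$. On $S$, the function $v=e^{ix}\mathbf 1_{S'}$ is a bounded pointwise limit of Lipschitz functions, obtained from $e^{ix}$ by setting it to zero at finitely many atoms. By dominated convergence, $Q_\mu(v)\ge0$. On the other hand, by \eqref{Pars} and \eqref{Fatou},
\[
Q_\mu(v)=2\int s\,d\nu-2\sum_k\lambda_k\Big|\int e^{i(k+1)x}d\nu\Big|^2\le-2\lambda_1\,\nu(\T)^2.
\]
So $\nu=0$, and the atoms are dense in $S$. By \eqref{sum}, $s(x)=\sum_ym_yh'(x-y)$ is a uniformly convergent series of continuous functions on $S$. Hence $s\ge0$ on all of $S$.

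\step{Step 3: Summation over the gaps.} Let $(a,b)$ be a gap. Apply Lemma \ref{L-gap} to $(a-y,b-y)$, shifted into $[0,2\pi]$, and sum over the atoms $y$ with weights $m_y$. Since $\chi(a)=\chi(b)=0$,
\begin{equation}\label{gapsum}
0\ge-s(a)-s(b)\ge\sum_ym_y\big(P(b-y)-P(a-y)\big)+p(\pi)\,\mu(\{a,b\}).
\end{equation}
Fix an atom $y$, and let $a_y$ and $b_y$ be the lengths of its left and right gaps. Together, these two gaps contribute $P(b_y)-P(2\pi-a_y)\ge0$ to the sum of $P(b-y)-P(a-y)$ over all gaps. The other gaps become disjoint subintervals of $[b_y,2\pi-a_y]$, where $P$ decreases. Their terms are nonpositive, with sum at least $P(2\pi-a_y)-P(b_y)$. So the sum over all gaps is nonnegative, and the sum of the absolute values is at most $Cr_y^{-2\alpha}$.

By \eqref{sum}, we may add \eqref{gapsum} over all gaps and exchange the sums. Each atom is an end of two gaps, so we obtain $0\ge2p(\pi)>0$, a contradiction. \qed

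\end{document}
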